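\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathsf U}
\newcommand{\W}{\mathsf W}
\newcommand{\A}{\mathsf A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ri}{\mathrm{Ri}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\title{The multilayer shallow water system in the limit of many layers}
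\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We let the number $N$ of layers tend to infinity in the multilayer Saint-Venant system with a free surface, adding neither viscosity nor diffusivity. Hyperbolicity is lost in this limit. For every monotone shear flow whose Richardson number is non-constant and above $1/4$, however large, the system has non-real characteristic speeds for all large $N$, and their largest imaginary part is of exact order $1/N$. Convergence holds nevertheless. Every smooth solution of the continuously stratified hydrostatic equations with Richardson number above $1/4$ is the limit of exact multilayer solutions, on its whole time interval and with error $O(N^{-2})$, provided the horizontal wavenumbers in the initial data are $O(N\log N)$. The threshold $N\log N$ is optimal.
\end{abstract}

\tableofcontents

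\section{Introduction}
\subsection{The two models and the problem}

Layered ocean models replace a continuous stratification with a stack of homogeneous layers. This work determines in what sense the replacement is legitimate for an ideal fluid.

The horizontal variable is $x\in\TT^d=(\RR/2\pi\mathbb Z)^d$ with $d\in\{1,2\}$, the bottom is flat, and gravity is normalized to $1$. A label $z\in[0,1]$ runs from the surface to the bottom. We fix a density profile $\rho\in C^\infty([0,1])$ with $\rho>0$ and $\rho'>0$, and put
\[
\e=1/N,\qquad z_n=(n-\tfrac12)\e,\qquad \rho_n=\rho(z_n),\qquad \rho_0=0,\qquad r_n=(\rho_n-\rho_{n-1})/\e .
\]
Layer $n$ has density $\rho_n$, depth $\e h_n$ and velocity $u_n$. The \emph{multilayer system} is
\begin{equation}\label{ML}
\left\{\begin{aligned}
&\partial_th_n+\nabla\cdot(h_nu_n)=0,\\
&\partial_tu_n+(u_n\cdot\nabla)u_n+\rho_n^{-1}\nabla\psi_n=0,
\end{aligned}\right.
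\qquad \zeta_n=\e\sum_{i=n}^Nh_i,\qquad \psi_n=\e\sum_{i=1}^nr_i\zeta_i ,
\end{equation}
for $n=1,\dots,N$. This is the free-surface system of \cite{Du16}. Its formal limit as $N\to\infty$ is the \emph{continuously stratified system}, that is, the hydrostatic Euler equations in isopycnal coordinates:
\begin{equation}\label{CS}
\left\{\begin{aligned}
&\partial_th+\nabla\cdot(hu)=0,\\
&\partial_tu+(u\cdot\nabla)u+\rho^{-1}\nabla\psi=0,
\end{aligned}\right.
\qquad \zeta=\int_z^1h,\qquad \psi=\rho(0)\,\zeta|_{z=0}+\int_0^z\rho'\zeta .
\end{equation}
The stability condition of Miles and Howard \cite{Miles,Howard} for \eqref{CS} reads, in strict form,
\begin{equation}\label{MH}
h>0,\qquad \Ri:=\frac{\rho'h}{\rho\,|\partial_zu|^2}>\frac14 ,
\end{equation}
with $\Ri=+\infty$ where $\partial_zu=0$.

System \eqref{ML} is hyperbolic when the shear between layers is small enough \cite{Du13,Monjarret,Du16}, but the known smallness conditions degenerate as $N$ grows. Ripa \cite{Ripa} drew attention to this difficulty, and it is the reason why the limit $N\to\infty$ is left open in \cite[\S1.2]{Du16}. We answer the following question.

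\medskip
\noindent\textbf{Question.} \emph{Under \eqref{MH}, does \eqref{ML} remain hyperbolic as $N\to\infty$, and do its solutions converge to those of \eqref{CS}?}

\subsection{Main results}

Let $d=1$. The characteristic speeds of \eqref{ML} at a state $(H_n,U_n)_{n\le N}$ are the eigenvalues of the $2N\times2N$ matrix
\[
\A_N:(\eta_n,v_n)_n\longmapsto\big(U_n\eta_n+H_nv_n,\ U_nv_n+\rho_n^{-1}\psi_n[\eta]\big)_n ,
\]
where $\psi_n[\eta]$ is computed from $\eta$ as $\psi_n$ is from $h$. We write $\sigma_N$ for the largest imaginary part of an eigenvalue. If $d=2$, the speeds in a unit direction $e$ are those of the state $(H_n,U_n\cdot e)$, together with the real numbers $U_n\cdot e$.

\begin{Theorem}[Loss of hyperbolicity]\label{T1}
Let $H>0$ and $U$ be smooth functions of $z\in[0,1]$, with Richardson number $\Ri(z)$. Let $H_n=H(z_n)+O(N^{-2})$ and $U_n=U(z_n)+O(N^{-2})$, uniformly in $n$.
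\begin{enumerate}
\item[(i)] If $\Ri>1/4$ on $[0,1]$, then $\sigma_N=O(1/N)$.
\item[(ii)] Suppose that $U$ takes the value $U(z_*)$ at a single point $z_*\in(0,1)$, and that $U'(z_*)\ne0$, $\Ri(z_*)>1/4$ and $\Ri'(z_*)\ne0$. Then, with $\mu=(\Ri(z_*)-1/4)^{1/2}$,
\[
\liminf_{N\to\infty}N\sigma_N\ \ge\ \frac{|U'(z_*)|}{2\pi}\,\log\coth\frac{\pi\mu}{2}\ >\ 0 .
\]
\end{enumerate}
In particular, if $U'$ does not vanish and $\Ri>1/4$ is not constant, then $\sigma_N$ is of exact order $1/N$.
\end{Theorem}

\begin{Theorem}[Convergence]\label{T2}
Let $d\in\{1,2\}$, $T>0$, and let $(h,u)\in C^\infty([0,T]\times\TT^d\times[0,1])$ be a solution of \eqref{CS} satisfying \eqref{MH}. For each $N$, let $(h_n^{\rm in},u_n^{\rm in})_{n\le N}$ be initial data whose Fourier coefficients vanish for $|\xi|>K_N$, and such that
\begin{equation}\label{data}
\max_n\big\|(h_n^{\rm in},u_n^{\rm in})-(h,u)(0,\cdot,z_n)\big\|_{H^s}=O(N^{-2})\qquad\text{for every }s .
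\end{equation}
Assume that $K_N=O(N\log N)$. Then for all large $N$, system \eqref{ML} has a solution on $[0,T]$ with these data. It is analytic in $x$, uniformly in $t$, and unique in that class. For every $s$,
\[
\max_n\sup_{t\in[0,T]}\big\|(h_n,u_n)(t)-(h,u)(t,\cdot,z_n)\big\|_{H^s}=O(N^{-2}).
\]
\end{Theorem}

\begin{Theorem}[Optimality of the threshold]\label{T3}
There is an absolute constant $s_0$ with the following property. Let $(h,u)=(H(z),U(z))$ be a smooth shear flow with $d=1$, such that $U'$ does not vanish and $\Ri>1/4$ is not constant. Suppose that $K_N/(N\log N)\to\infty$. Then there are data satisfying all the other assumptions of Theorem~\ref{T2}, and times $t_N\to0$, such that the analytic solution of \eqref{ML} exists on $[0,t_N)$ and
\[
\max_n\sup_{t<t_N}\big\|(h_n,u_n)(t)-(H,U)(z_n)\big\|_{H^{s_0}}\longrightarrow\infty .
\]
\end{Theorem}

\begin{Remark}\rm
Theorem~\ref{T1} applies to $H=1$, $\rho=1+z$, $U=az$ with $a>0$ arbitrarily small. Hence no lower bound on the Richardson number that is independent of $N$ can guarantee hyperbolicity. The degeneration of the known criteria reflects a property of the equations. The proof of (ii) uses the surface condition only through a non-zero real vector, so it also covers the rigid-lid Boussinesq system.
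\end{Remark}

\begin{Remark}\rm
In Theorem~\ref{T2} the equations are not modified in any way, $(h,u)$ need not be analytic or small, and $T$ is arbitrary. One may take as data the Fourier truncations of $(h,u)(0,\cdot,z_n)$ at any level $K_N$ with $N^\alpha\le K_N=O(N\log N)$, $\alpha>0$. Wherever a water column of $(h,u)$ satisfies the assumptions of Theorem~\ref{T1}(ii), the convergent solutions lie outside the hyperbolic domain of \eqref{ML}.
\end{Remark}

\begin{Remark}\rm
The solution of \eqref{CS} is given in Theorem~\ref{T2}; we do not study the Cauchy problem for \eqref{CS}. Analytic data provide such solutions for a short time, by the Cauchy--Kovalevskaya theorem, and the result then holds for as long as they stay smooth and satisfy \eqref{MH}. Our constants depend on $\rho$. We make no claim of uniformity with respect to the density contrast.
\end{Remark}

\subsection{Discussion and strategy}

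The instability comes from critical layers. Internal waves travelling just above and just below the level where $U(z)$ equals their speed carry energies of opposite signs. In the continuous model they are absorbed at that level \cite{BB}. A stack of layers reflects them instead, and the two families can resonate. We compute the transfer matrix across a discrete critical layer in closed form. Its phase drifts like $\mu\log N$, so the resonance condition is met at some depth for every large $N$.

Theorem~\ref{T1} rules out a symmetrizer for \eqref{ML}. Its first part suggests a substitute: an energy estimate in which the radius of analyticity shrinks at a speed of order $1/N$. To find it, linearize \eqref{CS} about $(H,U)$, keep the principal terms, and write $D=\partial_t+U\cdot\nabla$ and $U'=\partial_zU$:
\[
\partial_zD\zeta=\nabla\cdot(Hv+U'\zeta),\qquad \rho Dv=-\nabla\psi,\qquad \partial_z\psi=\rho'\zeta .
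\]
The term $U'\zeta$ has no counterpart in the last equation, and this causes a loss of derivatives. Now set $(V,Z,\Psi)=D^{-1/2}(v,\zeta,\psi)$. Since $[\partial_z,D]=U'\cdot\nabla$, half of the shear term moves to the last equation:
\[
\partial_zDZ=\nabla\cdot(HV+\tfrac12U'Z),\qquad \rho DV=-\nabla\Psi,\qquad \partial_z\Psi=\rho'Z+\tfrac12\rho\,U'\cdot V .
\]
This system is symmetric. Its energy density $\rho H|V|^2+\rho'Z^2+\rho\,(U'\cdot V)Z$ is positive definite exactly when $\Ri>1/4$. The change of unknown is a time-dependent form of Howard's substitution \cite{Howard}, which multiplies a normal mode by a half power of $U-c$.

We carry out this computation on the layered system, with variable coefficients. The errors made in passing from one layer to the next have size $1+|\xi|/N$, and the shrinking radius absorbs them. The nonlinear problem is then solved around an approximate solution of high order, as in Strang's theorem on difference schemes \cite{Strang}. The threshold $N\log N$ appears because the amplification factor $e^{C|\xi|/N}$ is polynomial in $N$ exactly up to that wavenumber.

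\subsection{Related earlier results}

The closest work is Adim's \cite{Adim}. He proves convergence at the rate $N^{-2}$ for $d=1$, after adding the thickness diffusivity of Gent and McWilliams to both systems; he builds on the analysis of the continuous system by Bianchini and Duch\^ene \cite{BD}. Diffusivity is essential there, and the time interval obtained shrinks to zero with it in the presence of shear. Our consistency computation is the same as his. Chen and Walsh \cite{CW} justify layered approximations of steady non-hydrostatic waves without stagnation points.

Chumakova et al.\ \cite{Chum} proposed to read the stability of layered and continuous hydrostatic flows as hyperbolicity, and connected this reading with the Miles--Howard theorem. Theorem~\ref{T1} shows that the criterion $\Ri>1/4$ does not pass to the layered models, however many layers they have. When $\Ri>1/4$ fails, the continuous equations can themselves be ill-posed \cite{BCE}. The spectrum of layered discretizations of a homogeneous fluid is studied in \cite{DiM}. Spurious short-wave instabilities of vertically discrete rotating models are known in geophysics \cite{AM,BW}. An energy whose cross term is controlled by $\Ri>1/4$ is used near Couette flow in \cite{BCD}. The last step of the proof of Theorem~\ref{T3} follows M\'etivier's use of analytic solutions to prove instability \cite{Met}.

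\subsection{Outline of the paper}

Section~\ref{S.energy} contains the linear estimates, uniform in $N$. Theorems~\ref{T2} and~\ref{T3} are proved in Section~\ref{S.conv}. Appendix~\ref{S.tools} establishes the operator calculus used in Section~\ref{S.energy}. Appendix~\ref{S.spec}, which is independent of the rest, studies the matrix $\A_N$ and proves Theorem~\ref{T1}.

\section{Uniform energy estimates}\label{S.energy}

Write \eqref{ML} as $\cN(\U)=0$. For $\U=(H_n,U_n)_n$ and $\W=(\eta_n,v_n)_n$ we have $\cN(\U+\W)=\cN(\U)+\cL\W+Q(\W,\W)$, where
\begin{gather*}
(\cL\W)_n=\Big(\partial_t\eta_n+\nabla\cdot(U_n\eta_n+H_nv_n),\ \ \partial_tv_n+(U_n\cdot\nabla)v_n+(v_n\cdot\nabla)U_n+\rho_n^{-1}\nabla\psi_n[\eta]\Big),\\
Q(\W,\W')_n=\big(\nabla\cdot(\eta_nv_n'),\ (v_n\cdot\nabla)v_n'\big).
\end{gather*}
We put $U_n'=(U_{n+1}-U_n)/\e$ for $n<N$, and $U_N'=0$. Functions of $(t,\xi)$, such as $\jx=(1+|\xi|^2)^{1/2}$, are identified with Fourier multipliers in $x$.

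\begin{Definition}\label{D.adm}
A sequence of states $(H_n,U_n)_{n\le N}$ on $[0,T]\times\TT^d$ is \emph{admissible} if, for large $N$:
\begin{enumerate}
\item[(a)] their Fourier coefficients vanish for $|\xi|>\sqrt N$;
\item[(b)] each $(t,x)$-derivative of $H_n,U_n,U_n'$, including the one of order zero, is bounded uniformly in $n$ and $N$ (how large $N$ must be may depend on the derivative);
\item[(c)] $H_n\ge c_0$ for $n\le N$, and $\rho_n|U_n'|^2\le4(1-c_0)\,r_{n+1}H_n$ for $n<N$, with a fixed $c_0\in(0,1)$.
\end{enumerate}
\end{Definition}

Given a function $b(t)>0$, let $|f|_{s}=\|\jx^se^{b(t)\jx}f\|_{L^2(\TT^d)}$. We define the spaces $X^s$ and $Y^s$ by the norms
\[
\|\W\|_{X^s}=\max_n\Big(\int_0^T|\W_n|_s^2\,dt\Big)^{1/2},\qquad
\|\W\|_{Y^s}=\|\W\|_{X^s}+\max_n\sup_{[0,T]}|\W_n|_{s-1},
\]
elements of $Y^s$ being continuous in time. The goal of this section is the following result.

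\begin{Proposition}\label{P.lin}
Let the states be admissible and $s\ge0$. There are constants $B,\kappa,C>0$ such that the following holds for large $N$, with $b(t)=Be^{-\kappa t}/N$. There is a linear map $\mathcal G:X^{s-1}\to Y^s$ such that $\cL\mathcal G\mathsf F=\mathsf F$, $(\mathcal G\mathsf F)|_{t=0}=0$ and
\begin{equation}\label{lin}
\|\mathcal G\mathsf F\|_{Y^s}\le CN^3\|\mathsf F\|_{X^{s-1}},\qquad \|\mathcal G\mathsf F\|_{Y^{s-2}}\le C\|\mathsf F\|_{X^s}.
\end{equation}
\end{Proposition}

The first estimate recovers the derivative lost in $Q$, at the price of a power of $N$. The second loses derivatives but is uniform in $N$.

\subsection{A new formulation}\label{S.form}

We extend the states to $t\in\RR$, keeping them admissible. To do so, we apply Seeley's extension \cite{Seeley} and compose with a smooth map from $\RR$ to a small neighborhood of $[0,T]$ that is the identity on $[0,T]$ and is constant for large $|t|$. In the rest of this section, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\RR\times\TT^d)$. Operators act on $H^\infty=\bigcap_kH^k(\RR\times\TT^d)$.

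\paragraph{Parameters.}
Let $\chi\ge0$ be smooth, with $|\chi'|\le1$, $\chi(t)=T+1-t$ on $[0,T]$, and $\chi$ constant for large $|t|$. For $\kappa,\gamma\ge1$ put
\[
\theta=e^{\kappa\chi(t)},\qquad \Lambda=1+\e\theta\jx,\qquad b=\frac\gamma\kappa\,\e\theta,\qquad m=\jx^se^{b\jx},\qquad \beta=1+\frac\gamma\kappa ,
\]
and $\|f\|_\pm=\|\Lambda^{\pm1/2}f\|$. All statements below hold for
\begin{equation}\label{order}
\kappa\ge\kappa_0,\qquad\gamma\ge\gamma_0(\kappa),\qquad N\ge N_0(\kappa,\gamma).
\end{equation}
Implicit constants depend on $s$, $\rho$ and the bounds in Definition~\ref{D.adm}, but not on $\kappa,\gamma,N,n$, nor on the parameter $\lambda$ below. Note that $\beta/\gamma$ is as small as we wish and that $\e\jx\le\Lambda\le2\jx$.

A \emph{weight} is a positive constant times a finite product of real powers of $\jx$ and of functions $\gamma\Lambda+\lambda$, $\lambda\ge0$. Its degree is the sum of the absolute values of the exponents. Given a weight $\omega'$, we write $E=O(\omega')$ for an operator $E$ if, for each $k$,
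\[
\|\omega Ef\|\le C_k\|\omega\omega'f\|\quad\text{for all weights $\omega$ of degree at most $k$.}
\]
The thresholds in \eqref{order} may depend on $k$; only finitely many $k$ will be used. Clearly $O(\omega')O(\omega'')=O(\omega'\omega'')$.

\paragraph{Transport operators.}
A \emph{coefficient} is a matrix $a$ whose entries are fixed linear combinations of $1$ and of components of $H_n,U_n,U_n',\nabla U_n$. We put $\wt a=m\,a\,m^{-1}$. The \emph{transport operators of layer $n$} act on scalars $f$ and on vector fields $v$ as follows, with summation over $j$:
\begin{align*}
D_nf&=(\partial_t+\gamma\Lambda+\wt U_n\cdot\nabla)f,&
D_nv&=(\partial_t+\gamma\Lambda+\wt U_n\cdot\nabla)v+\wt{\nabla U_n^j}\,v^j,\\
D_n^\sharp f&=D_nf+\wt{\nabla\cdot U_n}\,f,&
D_n^\sharp v&=(\partial_t+\gamma\Lambda+\wt U_n\cdot\nabla)v+\wt{\nabla\cdot U_n}\,v-\wt{\partial_jU_n}\,v^j .
\end{align*}
They are built from the Lie derivatives of functions, one-forms, densities and fluxes. Hence the following identities are exact:
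\begin{equation}\label{inter}
\nabla D_nf=D_n\nabla f,\qquad \nabla\cdot D_n^\sharp v=D_n^\sharp\nabla\cdot v .
\end{equation}
On $[0,T]$ we have $\partial_tm=-\gamma(\Lambda-1)m$. Therefore $e^{-\gamma t}m\,\cL=\cL_m\,e^{-\gamma t}m$ on $[0,T]$, where $\cL_m$ is defined for all $t\in\RR$ by
\begin{equation}\label{Lm}
(\cL_m\W)_n=\Big(D_n^\sharp\eta_n+\nabla\cdot(\wt H_nv_n),\ \ D_nv_n+\wt\Omega_nv_n+\rho_n^{-1}\nabla\psi_n[\eta]\Big).
\end{equation}
Here $\Omega_nv=(v\cdot\nabla)U_n-v^j\nabla U_n^j$.

The next two lemmas are proved in Appendix~\ref{S.tools}. In both, $a$ is a coefficient, and $D,D'$ are transport operators of the same layer or of adjacent layers. We write
\[
R=(D+\lambda)^{-1},\qquad R'=(D'+\lambda)^{-1},\qquad \mathcal I[E]=\frac1\pi\int_0^\infty\lambda^{-1/2}E(\lambda)\,d\lambda .
\]

\begin{Lemma}\label{L.basic}
\begin{enumerate}
\item[(i)] $\wt a=O(1)$ and $\wt a-a=O(\beta\Lambda\jx^{-1})$.
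\item[(ii)] For $\lambda\ge0$, $D+\lambda$ is bijective on $H^\infty$ and $R=O((\gamma\Lambda+\lambda)^{-1})$. The operator $S=D^{-1/2}:=\mathcal I[R]$ is $O((\gamma\Lambda)^{-1/2})$, and $S^2=D^{-1}$. We put $D^{1/2}=DS$.
\item[(iii)] For real-valued $f,g$,
\begin{gather}
\big|(af,D'g)+(aDf,g)-2\gamma(a\Lambda^{1/2}f,\Lambda^{1/2}g)\big|\lesssim\beta\|f\|_+\|g\|_+,\label{sym}\\
\gamma\|f\|_+\lesssim\|Df\|_-,\qquad |(f,D'g)|\lesssim\|Df\|_-\|g\|_+ .\label{ibp}
\end{gather}
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{L.comm}
Let $K=\mathcal I[R\,\wt a\,R']$. Each of the three operators
\[
S\,\wt a\,D'^{1/2}-\wt a,\qquad KD'^{3/2}-\tfrac12\wt a,\qquad DKD'^{1/2}-\tfrac12\wt a
\]
is of the form $D^{-1}O(\Lambda)$. In particular, $S\wt aD'^{1/2}$ and $DKD'^{1/2}$ are $O(1)$.
\end{Lemma}

We write $R_n,S_n$ and $R_n^\sharp,S_n^\sharp$ for the operators associated with $D_n$ and $D_n^\sharp$. They inherit \eqref{inter}.

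\subsection{The $L^2$ energy estimate}

\begin{Proposition}\label{P.apriori}
Let $\W=(\eta_n,v_n)_n\in H^\infty$ and $\cL_m\W=(f_n,g_n)_n$. Then
\begin{equation}\label{apriori}
\max_n\big\|\Lambda^2\jx^{-2}(\eta_n,v_n)\big\|\lesssim\max_n\big\|\Lambda^{-1}(f_n,g_n)\big\| .
\end{equation}
\end{Proposition}

\begin{proof}
Let $\zeta_n=\e\sum_{i\ge n}\eta_i$ and $\psi_n=\psi_n[\eta]$. Define
\[
V_n=S_nv_n,\quad Z_n=S_n^\sharp\zeta_n,\quad \Psi_n=S_n\psi_n,\quad \Phi_n=D_n^\sharp Z_n,\quad F_n=S_n^\sharp f_n,\quad G_n=S_n(g_n-\wt\Omega_nv_n).
\]
Quantities with index $0$ or $N+1$ are zero.

\smallskip
\emph{Step 1: the half-integrated system.} We claim that
\begin{align}
D_nV_n+\rho_n^{-1}\nabla\Psi_n&=G_n,\label{eqV}\\
\e^{-1}(\Phi_n-\Phi_{n+1})+\nabla\cdot M_n&=F_n,& M_n&=\wt H_nV_n+\tfrac12\wt U_n'Z_{n+1}+e_n,\label{eqZ}\\
\e^{-1}(\Psi_n-\Psi_{n-1})&=P_n,& P_n&=r_nZ_n+\tfrac12\rho_{n-1}\wt U_{n-1}'\cdot V_{n-1}+p_n,\label{eqP}
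\end{align}
with remainders satisfying
\begin{equation}\label{rem}
\|D_n^\sharp e_n\|_-\lesssim\|V_n\|_++\|Z_{n+1}\|_+,\qquad
\|D_np_n\|_-\lesssim r_n\|Z_n\|_++\|V_{n-1}\|_++\|G_{n-1}\|_- .
\end{equation}

Equation \eqref{eqV} follows from \eqref{Lm} and \eqref{inter}.

On scalars, $D_{n+1}^\sharp-D_n^\sharp=\e\nabla\cdot\wt U_n'$. The resolvent identity and \eqref{inter} give
\[
S_n^\sharp-S_{n+1}^\sharp=\e\,\nabla\cdot K_n^\sharp,\qquad K_n^\sharp=\mathcal I[R_n^\sharp\wt U_n'R_{n+1}^\sharp].
\]
It follows that
\[
D_n^\sharp S_n^\sharp\zeta_{n+1}=\Phi_{n+1}-\e\nabla\cdot\big(\wt U_n'Z_{n+1}-D_n^\sharp K_n^\sharp(D_{n+1}^\sharp)^{1/2}Z_{n+1}\big).
\]
Apply $S_n^\sharp$ to the first component of \eqref{Lm} and use $\e\eta_n=\zeta_n-\zeta_{n+1}$. We obtain \eqref{eqZ} with
\[
M_n=S_n^\sharp\wt H_nD_n^{1/2}V_n+\wt U_n'Z_{n+1}-D_n^\sharp K_n^\sharp(D_{n+1}^\sharp)^{1/2}Z_{n+1}.
\]

Similarly, $S_n-S_{n-1}=-\e K_n\nabla$ on scalars, with $K_n=\mathcal I[R_n\,\wt U_{n-1}'\cdot R_{n-1}]$. By \eqref{eqV},
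\[
\nabla\psi_{n-1}=\rho_{n-1}D_{n-1}^{1/2}(G_{n-1}-D_{n-1}V_{n-1}).
\]
Since $\psi_n-\psi_{n-1}=\e r_n\zeta_n$, we obtain \eqref{eqP} with
\[
P_n=r_nS_n(D_n^\sharp)^{1/2}Z_n+\rho_{n-1}K_nD_{n-1}^{3/2}V_{n-1}-\rho_{n-1}K_nD_{n-1}^{1/2}G_{n-1}.
\]
Lemma~\ref{L.comm} now gives the stated forms of $M_n$ and $P_n$, and \eqref{rem}.

\smallskip
\emph{Step 2: auxiliary bounds.} Put
\[
\cE^2=\e\sum_n\big(\|V_n\|_+^2+r_n\|Z_n\|_+^2\big),\qquad \cF^2=\e\sum_n\big(\|F_n\|_-^2+\|G_n\|_-^2\big),
\]
and let $\cF_0$ be the right-hand side of \eqref{apriori}. Although $r_1$ is of order $N$, we have $r_n\gtrsim1$ and $\e\sum r_n=\rho_N\lesssim1$. Summing \eqref{eqP}, and using \eqref{rem}, \eqref{ibp} and the Cauchy--Schwarz inequality, we find
\begin{equation}\label{aux}
\max_n\|\Psi_n\|_+\lesssim\cE+\gamma^{-1}\cF,\qquad \e\sum_n\|M_n\|_+^2\lesssim\cE^2,\qquad \cF\lesssim\cF_0+\cE .
\end{equation}
The last bound uses $S_n\wt\Omega_nD_n^{1/2}=O(1)$ and Lemma~\ref{L.basic}(ii).

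\smallskip
\emph{Step 3: the energy identity.} Pair \eqref{eqZ} with $\e\Psi_n$, sum by parts in $n$, and use \eqref{eqV} and \eqref{eqP}. Since $\Psi_0=\Phi_{N+1}=0$,
\begin{equation}\label{energy}
\e\sum_n\Big[(D_n^\sharp Z_n,P_n)+\rho_n(M_n,D_nV_n)\Big]=\e\sum_n\Big[(F_n,\Psi_n)+\rho_n(M_n,G_n)\Big].
\end{equation}
By \eqref{aux}, the right-hand side is $\lesssim\cE^2+\cF^2$. By \eqref{ibp} and \eqref{rem}, so is the contribution of $e_n$ and $p_n$ to the left-hand side.

Next we replace $\wt H_n$ and $\wt U_n'$ by $H_n$ and $U_n'$. In the error terms we substitute
\[
D_nV_n=G_n-\rho_n^{-1}\nabla\Psi_n,\qquad D_n^\sharp Z_n=\e\sum_{i\ge n}(F_i-\nabla\cdot M_i).
\]
We use $\wt a-a=O(1)$ against $F$ and $G$, and $\wt a-a=O(\beta\Lambda\jx^{-1})$ against $\nabla\Psi$ and $\nabla\cdot M$. By \eqref{aux}, the total error is $\lesssim\beta\cE^2+\cF^2$.

What remains of the left-hand side of \eqref{energy} is
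\[
\e\sum_n\Big[r_n(D_n^\sharp Z_n,Z_n)+\rho_n(H_nV_n,D_nV_n)+\frac{\rho_n}2\Big((U_n'D_{n+1}^\sharp Z_{n+1},V_n)+(U_n'Z_{n+1},D_nV_n)\Big)\Big].
\]
By \eqref{sym}, up to an error $\lesssim\beta\cE^2$, this equals
\[
\gamma\,\e\sum_n\iint\Big[r_n|\Lambda^{1/2}Z_n|^2+\rho_nH_n|\Lambda^{1/2}V_n|^2+\rho_n\,(U_n'\cdot\Lambda^{1/2}V_n)\,\Lambda^{1/2}Z_{n+1}\Big]\,dx\,dt .
\]
Condition (c) of Definition~\ref{D.adm} makes this quantity $\gtrsim\gamma\cE^2$. Thus $\gamma\cE^2\lesssim\beta\cE^2+\cF_0^2$. As $\beta/\gamma$ is small, we conclude with \eqref{aux} that
\[
\max_n\|\Psi_n\|_+\lesssim\cF_0 .
\]

\smallskip
\emph{Step 4: return to the original unknowns.} By \eqref{Lm},
\[
v_n=D_n^{-1}(g_n-\wt\Omega_nv_n)-\rho_n^{-1}S_n\nabla\Psi_n,\qquad \eta_n=(D_n^\sharp)^{-1}\big(f_n-\nabla\cdot(\wt H_nv_n)\big).
\]
Let $\omega=\Lambda\jx^{-1}\le2$. Lemma~\ref{L.basic} gives
\[
\|\omega v_n\|\lesssim\cF_0+\gamma^{-1}\|\omega v_n\|+\|\Psi_n\|_+,\qquad \|\omega^2\eta_n\|\lesssim\cF_0+\|\omega v_n\| .
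\]
This proves \eqref{apriori}.
\end{proof}

\subsection{Solvability; proof of Proposition~\ref{P.lin}}

Fix $\kappa$ and $\gamma$ as in \eqref{order}; constants may now depend on them. The operator $\cL_m-\partial_t$ is of order one in $x$, uniformly in $N$, when norms are maximized over $n$. Let
\[
\mathcal X=L^2(\RR_+;H^{-1}),\qquad \mathcal Y=\{\W\in L^2(\RR_+;L^2):\ \partial_t\W\in\mathcal X,\ \W|_{t=0}=0\}.
\]
Extending by zero to $t<0$, we see by density that \eqref{apriori} holds on $\mathcal Y$. Since $\Lambda\ge\e\jx$, it gives
\begin{equation}\label{noloss}
\|\W\|_{\mathcal Y}\lesssim N^3\|\cL_m\W\|_{\mathcal X}.
\end{equation}

Deform the state first through $(H_n,\tau U_n)$ and then through $(\tau H_n+1-\tau,0)$, with $\tau$ going from $1$ to $0$ each time. These states are admissible with uniform bounds, so \eqref{noloss} holds along the path. At its end, $\cL_m-\partial_t-\gamma\Lambda$ has constant coefficients and is skew-adjoint for the energy $\sum(\rho_n|v_n|^2+r_n\zeta_n^2)$. There $\cL_m:\mathcal Y\to\mathcal X$ is inverted by Fourier series. By the method of continuity, $\cL_m$ is invertible for the original state.

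Set $\mathcal G\mathsf F=e^{\gamma t}m^{-1}\cL_m^{-1}(e^{-\gamma t}m\,\mathbf 1_{[0,T]}\mathsf F)$ on $[0,T]$. The first bound in \eqref{lin} follows from \eqref{noloss}. The second follows from \eqref{apriori} and $\Lambda\ge1$. In both cases the supremum in time is controlled by using the equation to bound $\partial_t\W$. \qed

\section{Convergence results}\label{S.conv}

For fixed $N$, solutions of \eqref{ML} or of $\cL\W=\mathsf F$ that are continuous in time with values in the analytic functions on a fixed strip are determined by their data. This is the uniqueness part of the abstract Cauchy--Kovalevskaya theorem \cite{Nishida}. In particular, the solutions we construct for different values of $s$ coincide.

\subsection{Approximate solutions}

We work under the assumptions of Theorem~\ref{T2}, and write $\U^{\rm in}$ for the data and $\U^{\rm c}=((h,u)(\cdot,\cdot,z_n))_n$. Let $\Pi$ be the projection onto the frequencies $|\xi|\le\sqrt N$. We say that a sequence is \emph{of order $\e^p$} if each of its $(t,x)$-derivatives is $O(\e^p)$ on $[0,T]\times\TT^d$, uniformly in $n$. If $\W$ is of order $1$, then $(1-\Pi)\W$ is of order $\e^p$ for every $p$.

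\begin{Lemma}\label{L.app}
There is an admissible sequence $\U^{\rm app}$ with $\U^{\rm app}|_{t=0}=\Pi\U^{\rm in}$, such that $\U^{\rm app}-\U^{\rm c}$ is of order $\e^2$ and $\cN(\U^{\rm app})$ is of order $\e^8$.
\end{Lemma}

\begin{proof}
The sums in \eqref{ML} are midpoint rules. For the state $\U^{\rm c}$ they give $\zeta_n=\zeta|_{z=(n-1)\e}+O(\e^2)$. Moreover,
\[
\int_{z_{i-1}}^{z_i}\rho'\zeta=\e r_i\,\zeta|_{z=(i-1)\e}+O(\e^3),\qquad \rho(0)\zeta|_{z=0}+\int_0^{z_1}\rho'\zeta=\rho_1\zeta|_{z=0}+O(\e^2).
\]
Hence $\psi_n=\psi|_{z=z_n}+O(\e^2)$, with all derivatives, and $\cN(\U^{\rm c})$ is of order $\e^2$. Put
\[
\U^{(0)}=\Pi\U^{\rm c}+\Pi(\U^{\rm in}-\U^{\rm c}|_{t=0}).
\]
Then $\U^{(0)}-\U^{\rm c}$ and $\cN(\U^{(0)})$ are of order $\e^2$. A perturbation of order $\e^2$ changes $U_n'$ by a term of order $\e$. By \eqref{MH} and compactness, any such perturbation of $\U^{\rm c}$ with frequencies $|\xi|\le\sqrt N$ is therefore admissible.

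Suppose that $\U^{(j)}$ is such a perturbation and that $\cN(\U^{(j)})$ is of order $\e^p$, $p\ge2$. The frequencies of $\cN(\U^{(j)})$ satisfy $|\xi|\le2\sqrt N$, where $e^{b\jx}\le2$ for large $N$. So $\cN(\U^{(j)})$ is $O(\e^p)$ in $X^s$ for every $s$. Linearize at $\U^{(j)}$ and let $\W=-\mathcal G\cN(\U^{(j)})$. By the second estimate in \eqref{lin}, and by the equation for the time derivatives, $\W$ is of order $\e^p$. Set $\U^{(j+1)}=\U^{(j)}+\Pi\W$. Then
\[
\cN(\U^{(j+1)})=Q(\Pi\W,\Pi\W)-\cL(1-\Pi)\W
\]
is of order $\e^{2p}$. We take $\U^{\rm app}=\U^{(2)}$.
\end{proof}

\subsection{Existence and convergence; proof of Theorem~\ref{T2}}

Fix $s\ge3$ and apply Proposition~\ref{P.lin} to $\U^{\rm app}$. Since $\jx$ is subadditive and $s-1>d/2$, the usual tame product estimate gives
\[
\|Q(\W,\W')\|_{X^{s-1}}\lesssim\|\W\|_{Y^s}\|\W'\|_{Y^s}.
\]
The time-independent function $\W^{\rm in}=(1-\Pi)\U^{\rm in}$ is of order $\e^p$ for every $p$. Because $K_N=O(N\log N)$, the factor $e^{b\jx}$ is bounded on its frequencies by a fixed power of $N$. Hence $\|\W^{\rm in}\|_{Y^s}+\|\cL\W^{\rm in}\|_{X^{s-1}}=O(N^{-8})$. This is the only use of the assumption on $K_N$.

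The state $\U^{\rm app}+\W$ solves \eqref{ML} with data $\U^{\rm in}$ if
\[
\W=\W^{\rm in}-\mathcal G\big(\cN(\U^{\rm app})+\cL\W^{\rm in}\big)-\mathcal GQ(\W,\W).
\]
By the first estimate in \eqref{lin}, the terms independent of $\W$ are $O(N^{-5})$ in $Y^s$, and the bilinear map $\mathcal GQ$ has norm $O(N^3)$. For large $N$ the right-hand side is thus a contraction on a ball of radius $CN^{-5}$ in $Y^s$. Its fixed point gives a solution on $[0,T]$ that is analytic in $x$ and has $h_n>0$. By Lemma~\ref{L.app}, this solution is within $O(N^{-2})$ of $\U^{\rm c}$ in $H^{s-1}$, uniformly in $t$ and $n$. Since $s$ is arbitrary, the theorem follows. \qed

\subsection{Divergence above the threshold; proof of Theorem~\ref{T3}}

Take $H_n=H(z_n)$ and $U_n=U(z_n)$, which is a steady solution of \eqref{ML}, and use the maximum norm on $\mathbb C^{2N}$. By Theorem~\ref{T1}, $\sigma_N\ge c_1\e$ for large $N$, with some $c_1\in(0,1)$. Lemma~\ref{L.group} below provides an absolute constant $q_0$ such that, for each $\alpha\in(0,1)$ and $N\ge N_0(\alpha)$,
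\begin{equation}\label{group}
\|e^{-i\tau\A_N}\|\le N^{q_0}e^{(\sigma_N+\alpha\e)|\tau|},\qquad\tau\in\RR .
\end{equation}

Let $k=\lfloor\min(K_N,N^2)\rfloor$ and $q_1=q_0+4$. Choose $p=p_N\to\infty$ so slowly that $p\le\log N$, that $pN\log N/k\to0$, and that \eqref{group} holds with $\alpha=c_1/(2p)$. Put
\[
\sigma'=\sigma_N+2\alpha\e,\qquad t_N=\frac{(p-q_1)\log N}{\sigma'k}\longrightarrow0 .
\]
Let $\phi$ be a unit eigenvector of $\A_N$ whose eigenvalue $c_N$ has imaginary part $\sigma_N$. Set
\[
\W^{\rm lin}=N^{-p}\Re\big(e^{ik(x-c_Nt)}\phi\big).
\]
We perturb the steady state by $\W^{\rm lin}|_{t=0}$. As $k\le N^2$ and $p\to\infty$, these data satisfy \eqref{data}.

The perturbation $\W=(\eta_n,v_n)_n$ must solve $\W=\W^{\rm lin}+\mathcal B(\W,\W)$, where
\[
\widehat{\mathcal B(\W,\W')}(t,\xi)=-i\xi\int_0^te^{-i(t-t')\xi\A_N}\big(\widehat{\eta_nv_n'},\ \tfrac12\widehat{v_nv_n'}\big)_n(t',\xi)\,dt' .
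\]
We use the norm
\[
[\W]=\sum_{\xi\in\mathbb Z}\ \sup_{0\le t\le t_N}e^{\sigma'(t_N-t)|\xi|}\,|\widehat\W(t,\xi)|
\]
on functions whose Fourier coefficients are continuous in time. Then $[\W^{\rm lin}]=N^{-q_1}$. By \eqref{group} and $\int_0^t|\xi|e^{-\alpha\e|\xi|(t-t')}dt'\le(\alpha\e)^{-1}$, we have $[\mathcal B(\W,\W')]\le N^{q_0+2}[\W][\W']$ for large $N$. The contraction principle gives a solution, analytic for $t<t_N$, with $[\W-\W^{\rm lin}]\le4N^{-q_1-2}$.

Finally, $2\alpha\e kt_N\le2\alpha p\,c_1^{-1}\log N=\log N$, so that
\[
|\widehat{\W^{\rm lin}}(t_N,k)|=\tfrac12N^{-q_1}e^{-2\alpha\e kt_N}\ge\tfrac12N^{-q_1-1}.
\]
Thus $|\widehat\W(t,k)|\ge\frac14N^{-q_1-1}$ for $t$ close to $t_N$. Since $k\ge N$, the theorem holds with $s_0=q_1+2$. \qed

\appendix

\section{Technical tools}\label{S.tools}

We use the notation of Section~\ref{S.form}.

\subsection{Weights and symbols}

A weight of degree $k$ satisfies
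\begin{equation}\label{weights}
|\partial_t\omega|\le k\kappa\,\omega,\qquad |\nabla_\xi\omega|\le k\jx^{-1}\omega,\qquad \omega(t,\xi)\le C_k\langle\xi-\xi'\rangle^k\omega(t,\xi').
\end{equation}
Let $\OP^j$ be the class of pseudodifferential operators in $x$, depending smoothly on $t$, with symbols in $S^j_{1,0}$ whose seminorms, time derivatives included, are bounded in the regime \eqref{order}. By \eqref{weights} and Young's inequality on the Fourier side, every element of $\OP^j$ is $O(\jx^j)$. We use the standard facts that $\OP^i\OP^j\subset\OP^{i+j}$, and that commutation with a scalar element of $\OP^1$ preserves $\OP^j$.

We also need a rule for integrals. Let $\omega'$ and $\omega_\lambda$ be weights of bounded degree. Then
\begin{equation}\label{integ}
E(\lambda)=O(\omega_\lambda)\ \text{ and }\ \int_0^\infty\omega_\lambda\,d\lambda\lesssim\omega'\qquad\Longrightarrow\qquad\int_0^\infty E(\lambda)\,d\lambda=O(\omega').
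\end{equation}
Indeed, $|(\omega E(\lambda)f,g)|\lesssim\|(\omega'\omega_\lambda)^{1/2}\omega f\|\,\|(\omega_\lambda/\omega')^{1/2}g\|$. It suffices to apply the Cauchy--Schwarz inequality in $\lambda$ and Plancherel's theorem.

\subsection{Proof of Lemma~\ref{L.basic}}

(i) The symbol of $\wt a$ is $\sum_\vartheta\hat a(t,\vartheta)e^{i\vartheta\cdot x}\,m(t,\xi+\vartheta)/m(t,\xi)$, with $|\vartheta|\le\sqrt N$. For large $N$, the function $b$ and any given number of its derivatives are bounded by $N^{-1/2}$. Hence $\wt a\in\OP^0$. Moreover,
\[
\Big|\frac{m(t,\xi+\vartheta)}{m(t,\xi)}-1\Big|\lesssim\langle\vartheta\rangle^{s+2}\big(\jx^{-1}+b\big)\le\langle\vartheta\rangle^{s+2}\,\beta\Lambda\jx^{-1},
\]
which gives the second assertion. As $\e\jx\le\Lambda$, it follows that every transport operator of layer $n$ or $n\pm1$ has the form
\begin{equation}\label{Dform}
D=\partial_t+U_n\cdot\nabla+\gamma\Lambda+O(\beta\Lambda).
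\end{equation}

(ii) Let $\omega$ be a weight of degree at most $k$. By \eqref{weights}, $[\omega,U_n\cdot\nabla]\omega^{-1}$ is bounded on $L^2$. Hence \eqref{Dform} gives
\[
\big(\omega(D+\lambda)f,\omega f\big)\ge\|(\gamma\Lambda+\lambda)^{1/2}\omega f\|^2-(C_k\beta+k\kappa)\|\omega f\|_+^2\ge\tfrac12\|(\gamma\Lambda+\lambda)^{1/2}\omega f\|^2 .
\]
Since $\omega$ is arbitrary, this is the stated bound on $R$.

For fixed $N$ we deduce $\|f\|_{H^1(\RR\times\TT^d)}\le C_N\|(D+\lambda)f\|$, with $C_N$ depending also on $\lambda$. The method of continuity, with $U_n$ replaced by $\tau U_n$, shows that $D+\lambda:H^1\to L^2$ is bijective. Difference quotients show that $R$ maps $H^k$ to $H^{k+1}$. Commuting with derivatives shows that $R$ has norm $O((1+\lambda)^{-1})$ on each $H^k$, for fixed $N$.

Thus $D$ is maximal accretive and invertible, its square root is given by the stated formula \cite[\S V.3.11]{Kato}, and all its half-integer powers act on $H^\infty$. The bound on $S$ follows from \eqref{integ}.

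(iii) Insert \eqref{Dform} in the left-hand side of \eqref{sym}. After an integration by parts, the terms $\partial_t+U_n\cdot\nabla$ contribute $O(\|f\|\|g\|)$. The operators $\gamma(a\Lambda-\Lambda^{1/2}a\Lambda^{1/2})$ and $\gamma(\Lambda a-\Lambda^{1/2}a\Lambda^{1/2})$ are uniformly bounded on $L^2$, because
\[
\gamma\,|\Lambda^{1/2}(\xi)-\Lambda^{1/2}(\xi')|\,\Lambda^{1/2}(\xi')\le\gamma\e\theta\,|\xi-\xi'|\le|\xi-\xi'| .
\]
This proves \eqref{sym}. The first inequality in \eqref{ibp} comes from (ii). The second follows from the first and from \eqref{sym} with $a=\mathrm{Id}$. \qed

\subsection{Proof of Lemma~\ref{L.comm}}

Put $T_0=\wt a$, $T_1=DT_0-T_0D'$ and $T_2=DT_1-T_1D'$. Up to a term in $\OP^0$, the operator $D$ equals $\partial_t+\gamma$ plus a scalar element of $\OP^1$. The same holds for $D'$, and the two scalar elements differ by an element of $\e\,\OP^1$. Therefore $T_1\in\OP^0+\e\,\OP^1$ and $T_2\in\OP^0+\e\,\OP^1+\e^2\OP^2$, so that
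\[
T_1=O(\Lambda),\qquad T_2=O(\Lambda^2),\qquad DT_1D'^{-1}=T_1+T_2D'^{-1}=O(\Lambda).
\]

Let $\omega_\lambda=\gamma\Lambda+\lambda$. We have $DR=1-\lambda R=O(1)$, and hence $DR(\lambda)R(\lambda')=O((\gamma\Lambda+\lambda+\lambda')^{-1})$. Integrating in $\lambda'$ with \eqref{integ} gives $RD^{1/2}=O(\omega_\lambda^{-1/2})$. The same bounds hold for $D'$. We also use
\[
\mathcal I[R'^2]=\tfrac12D'^{-3/2},\qquad \mathcal I[R'^3]=\tfrac38D'^{-5/2},\qquad \mathcal I\big[O(\Lambda^2\omega_\lambda^{-3/2})\big]=O(\Lambda),
\]
the last by \eqref{integ}.

From $RT_j=T_jR'-RT_{j+1}R'$ we get $RT_0=T_0R'-T_1R'^2+RT_2R'^2$. Consequently,
\begin{align*}
D\big(ST_0D'^{1/2}-T_0\big)&=-\tfrac12DT_1D'^{-1}+\mathcal I\big[DR\,T_2\,R'^2D'^{1/2}\big]=O(\Lambda),\\
D\big(KD'^{3/2}-\tfrac12T_0\big)&=-\tfrac38DT_1D'^{-1}+\mathcal I\big[DR\,T_2\,(R'D'^{1/2})^3\big]=O(\Lambda).
\end{align*}
For the third operator, note that $DK-KD'=\mathcal I[RT_1R']$ and $DRT_1=T_1R'D'+RT_2(1-R'D')$. Thus
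\[
D\big(DKD'^{1/2}-KD'^{3/2}\big)=\tfrac12T_1+\mathcal I\big[R\,T_2\,(1-R'D')\,R'D'^{1/2}\big]=O(\Lambda).\qquad\qed
\]

\section{Eigenstructure of the system}\label{S.spec}

Throughout this appendix $d=1$, and $H_n,U_n$ are as in Theorem~\ref{T1}. The matrices $\A_N$ are uniformly bounded in the maximum norm, so the spectral parameter $c$ is taken in a fixed bounded set.

\subsection{Transfer matrices; proof of Theorem~\ref{T1}(i)}

Let $c\notin\RR$. Put $w_n=U_n-c$, $q_n=H_n/\rho_n$, $q=H/\rho$ and $U_{N+1}=U_N+\e U'(1)$. The eigenvalue equation gives $\eta_n=q_n\psi_n/w_n^2$, that is,
\begin{equation}\label{rec}
\psi_n=\psi_{n-1}+\e r_n\zeta_n,\qquad \zeta_{n+1}=\zeta_n-\e q_n\psi_n/w_n^2 .
\end{equation}
Here we redefine $r_1=\rho'(0)$ and $\psi_0=(\rho_1-\e r_1)\zeta_1$. This leaves $\psi_1$ unchanged and makes $r_n=\rho'(z_n)+O(\e)$ for all $n$. Solve \eqref{rec} with $\zeta_1=1$ and put $\Delta_N(c)=\zeta_{N+1}$. The non-real eigenvalues of $\A_N$ are exactly the non-real zeros of $\Delta_N$.

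The vector $X_n=(\zeta_n,\psi_{n-1}/w_n)^\top$ satisfies $X_{n+1}=M_nX_n$, with
\[
M_n=\begin{pmatrix}1-\e^2q_nr_n/w_n^2&-\e q_n/w_n\\ \e r_n/w_{n+1}&w_n/w_{n+1}\end{pmatrix},\qquad\det M_n=\frac{w_n}{w_{n+1}} .
\]
When $|\Im c|\gtrsim\e$,
\begin{equation}\label{Mn}
M_n=I+\frac{\e}{w_n}\Big(B(z_n)-\frac{U'(z_n)}2\Big)+O\Big(\frac{\e^2}{|w_n|^2}\Big),\qquad B=\begin{pmatrix}U'/2&-q\\ \rho'&-U'/2\end{pmatrix}.
\end{equation}
The matrix $B$ is traceless, with determinant $q\rho'-U'^2/4=U'^2(\Ri-\frac14)$.

For $\Im c\gtrsim\e$, let $Y_n=w_n^{1/2}X_n$, with the principal branch. Then
\begin{equation}\label{Yn}
Y_{n+1}=\Big(I+\frac\e{w_n}B(z_n)+O\Big(\frac{\e^2}{|w_n|^2}\Big)\Big)Y_n ,
\end{equation}
and the matrix in \eqref{Yn} has determinant $1$. The flux $\mathcal J_n=\Im(Y_n^1\overline{Y_n^2})$ satisfies $\mathcal J_1=\psi_0\Im w_1/|w_1|<0$ and
\[
\mathcal J_{n+1}-\mathcal J_n=-\frac{\e\Im c}{|w_n|^2}\Big(\rho'|Y_n^1|^2+q|Y_n^2|^2-U'\Re(Y_n^1\overline{Y_n^2})\Big)+O\Big(\frac{\e^2|Y_n|^2}{|w_n|^2}\Big).
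\]
If $\Ri>1/4$ on $[0,1]$, the quadratic form in parentheses is uniformly positive definite. So there is $\Gamma\ge1$ such that
\begin{equation}\label{flux}
-\mathcal J_{N+1}\gtrsim\sum_{n=1}^N\frac{\e\Im c}{|w_n|^2}|Y_n|^2>0\qquad\text{whenever }\Im c\ge\Gamma\e .
\end{equation}
Then $Y_{N+1}^1\ne0$, that is, $\Delta_N(c)\ne0$. Hence $\sigma_N\le\Gamma\e$. \qed

\subsection{The discrete critical layer}

We turn to Theorem~\ref{T1}(ii). Near $z_*$ put $A(z)=B(z)/U'(z)$ and $\mu(z)=(\Ri(z)-1/4)^{1/2}$. Write $A=A(z_*)=\mu J$, so that $J^2=-I$. The matrices $y^{\pm A}=e^{\pm A\log y}$ are bounded for $y$ in the plane slit along the negative axis. With all functions evaluated at $z_*$, let
\[
M(y)=\begin{pmatrix}1-\Ri/y^2&-q/(U'y)\\ \rho'/(U'(y+1))&y/(y+1)\end{pmatrix}=I+\frac{A-\frac12}{y}+O(|y|^{-2}).
\]

\begin{Lemma}\label{L.inner}
For $\tau\in\mathbb C\setminus\mathbb Z$, the limit
\[
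\mathcal T(\tau)=\lim_{L,L'\to\infty}L^{\frac12-A}\,M(L-1-\tau)\cdots M(-L'-\tau)\,L'^{\,A-\frac12}
\]
exists, locally uniformly. Equip $\RR^2$ with a Euclidean structure in which $J$ is a quarter turn. There is a reflection $\Sigma$ such that
\begin{equation}\label{Ttau}
\mathcal T(\tau)=\mathsf s\,J+\mathsf c\cot(\pi\tau)\,I+\frac{\mathsf c^2}{2\mathsf s}\,\frac{\Sigma-J}{\sin^2(\pi\tau)},\qquad \mathsf s=\sinh\pi\mu,\quad\mathsf c=\cosh\pi\mu .
\end{equation}
\end{Lemma}

\begin{proof}
For large $|k|$ we have $|k+1|^{1/2-A}M(k-\tau)|k|^{A-1/2}=I+O(k^{-2})$, so the product converges. Shifting the index shows that $\mathcal T$ is $1$-periodic. Since $\det M(y)=y/(y+1)$, we have $\det\mathcal T=-1$. The product $M(y)M(y-1)$ has at most a double pole at $y=0$, so $\mathcal T$ has at most double poles at the integers.

For $|\Im y|\ge1$ we have $(y+1)^{1/2-A}M(y)\,y^{A-1/2}=I+O(|y|^{-2})$. Hence, for large $|\Im\tau|$,
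\[
M(L-1-\tau)\cdots M(-L'-\tau)=(L-\tau)^{A-\frac12}\big(I+O(|\Im\tau|^{-1})\big)(-L'-\tau)^{\frac12-A}.
\]
If $\pm\Im\tau>0$, the argument of $-L'-\tau$ tends to $\mp\pi$ as $L'\to\infty$. Therefore
\[
\mathcal T(\tau)\longrightarrow e^{\mp i\pi(\frac12-A)}=\mathsf sJ\mp i\mathsf c\,I\qquad\text{as }\Im\tau\to\pm\infty .
\]
As $\cot\pi\tau\to\mp i$, Liouville's theorem on the cylinder $\mathbb C/\mathbb Z$ gives
\[
\mathcal T=\mathsf sJ+\mathsf c\cot(\pi\tau)I+E/\sin^2(\pi\tau)
\]
for a constant real matrix $E$. With $\varsigma=\cot\pi\tau$, the identity $\det\mathcal T=-1$ becomes
\[
\mathsf c^2-\mathsf s\tr(JE)+\mathsf c\,\varsigma\tr E+(1+\varsigma^2)\det E=0\qquad\text{for all }\varsigma .
\]
Thus $\det E=\tr E=0$ and $\tr(JE)=\mathsf c^2/\mathsf s$. A traceless real matrix is a multiple of $J$ plus a multiple of a reflection. These conditions therefore force $E=\frac{\mathsf c^2}{2\mathsf s}(\Sigma-J)$.
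\end{proof}

\subsection{Non-real speeds; proof of Theorem~\ref{T1}(ii)}

Let $\varphi\in\RR$, to be chosen later. Since $\mu'(z_*)\ne0$, we can select indices $j=j(N)$ such that
\[
z_j\to z_*,\qquad \mu(z_j)\log N\to\varphi\pmod{2\pi}.
\]
Indeed, this phase covers a full period on an interval $|z-z_*|\lesssim1/\log N$, in steps of size $O(\log N/N)$. With $A_j=A(z_j)$, it follows that $N^{A_j}\to e^{\varphi J}$. Set
\[
c=U_j+\e U'(z_j)\,\tau ,
\]
with $\tau$ in a compact subset of $\mathbb C\setminus\RR$. We split the product $M_N\cdots M_1$ according to the size of $k=n-j$, using a small number $\delta$ and a large integer $L$.

\emph{The region $|k|\ge\delta N$.} By \eqref{Mn}, the recursion is a convergent Euler scheme for
\[
X'=\frac{B-U'/2}{U-U(z_*)}\,X=\Big(\frac{A-\frac12}{z-z_*}+O(1)\Big)X .
\]
For every solution, $|z-z_*|^{1/2-A}X(z)$ has a limit as $z\to z_*$ from either side, and this limit determines the solution on that side. Let $a\in\RR^2\setminus\{0\}$ be the limit as $z\uparrow z_*$ for the solution with
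\[
X(0)=\big(1,\ \rho(0)/(U(0)-U(z_*))\big)^\top .
\]
Let $\ell\ne0$ be the real linear form which maps the limit as $z\downarrow z_*$ to $X^1(1)$.

\emph{The region $L\le|k|\le\delta N$.} Here $w_n=\e U'(z_j)\,k\,(1+O(|k|^{-1}+\e|k|))$, so \eqref{Mn} gives
\[
|k+1|^{\frac12-A_j}M_{j+k}\,|k|^{A_j-\frac12}=I+O(k^{-2}+\e).
\]
On each side of $j$, the product of these matrices is $I+O(L^{-1}+\delta)$.

\emph{The region $|k|\le L$.} Here $M_{j+k}\to M(k-\tau)$.

Multiply the five blocks. The junctions at $|k|\approx\delta N$ produce the factors $(\delta N)^{1/2-A_j}$ and $(\delta N)^{A_j-1/2}$, in which the powers $N^{\pm1/2}$ cancel. Letting $N\to\infty$, and then $L\to\infty$ and $\delta\to0$, we obtain
\[
\Delta_N\big(U_j+\e U'(z_j)\tau\big)\longrightarrow \Delta(\tau):=\ell\big(e^{\varphi J}\mathcal T(\tau)e^{-\varphi J}a\big),
\]
locally uniformly on $\mathbb C\setminus\RR$.

To locate the zeros of $\Delta$, normalize $|a|=|\ell|=1$, and put $y_1=\ell(Ja)$ and $y_2=\ell(e^{2\varphi J}\Sigma a)$. Then $\ell(a)^2=1-y_1^2$, and \eqref{Ttau} gives
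\begin{align*}
2\sin^2(\pi\tau)\,\Delta(\tau)&=\frac{\mathsf c^2y_2-y_1}{\mathsf s}+\mathsf c\,\ell(a)\sin2\pi\tau-\mathsf s\,y_1\cos2\pi\tau\\
&=\frac{\mathsf c^2y_2-y_1}{\mathsf s}+\sqrt{\mathsf c^2-y_1^2}\,\cos(2\pi\tau-\varphi_0)
\end{align*}
for some real $\varphi_0$. The number $y_1$ does not depend on $\varphi$, whereas $y_2$ takes every value in $[-1,1]$. Choose $\varphi$ so that $|y_2|=1$ and $y_1y_2\le0$. Then $\Delta$ has two complex conjugate zeros with
\[
\cosh(2\pi\Im\tau)=\frac{\mathsf c^2+|y_1|}{\mathsf s\sqrt{\mathsf c^2-y_1^2}}\ge\coth\pi\mu,\qquad\text{so that}\qquad|\Im\tau|\ge\frac1{2\pi}\log\coth\frac{\pi\mu}2 .
\]
By Hurwitz's theorem, these are limits of zeros of $\tau\mapsto\Delta_N(U_j+\e U'(z_j)\tau)$. \qed

\subsection{Growth of the linearized flow}

\begin{Lemma}\label{L.group}
For a shear flow as in Theorem~\ref{T3}, estimate \eqref{group} holds with an absolute constant $q_0$, for each $\alpha\in(0,1)$ and $N\ge N_0(\alpha)$.
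\end{Lemma}

\begin{proof}
We know that $c_1\e\le\sigma_N\le\Gamma\e$. Let $\Im c\ge c_1\e$.

\emph{The transfer matrices are bounded.} The matrix $B(z)$ is smoothly diagonalizable, with purely imaginary eigenvalues. In the corresponding bases, the step \eqref{Yn} has norm at most $1+C\e+C\e\Im c/|w_n|^2$. The $U_n$ are monotone with spacing comparable to $\e$, so $\sum_n\e\Im c/|w_n|^2\lesssim1$. All products of consecutive steps are therefore bounded. So are their inverses, since the determinants equal $1$.

The equation $(\A_N-c)\W=\mathsf F$ is the recursion \eqref{rec} with a source of size $O(N^2|\mathsf F|)$. Solve it with $\zeta_1=0$, and add the multiple of the homogeneous solution that makes $\zeta_{N+1}=0$. This gives, with an absolute constant $q_2$,
\begin{equation}\label{resolvent}
\|(\A_N-c)^{-1}\|\lesssim N^{q_2}\big(1+|\Delta_N(c)|^{-1}\big).
\end{equation}

\emph{A lower bound for $\Delta_N$.} We claim that $|\Delta_N(c)|\ge N^{-5}$ for $c=y+i(\sigma_N+\alpha\e)$ and $N\ge N_0(\alpha)$.

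Suppose first that $\min U_n-\e\le y\le\max U_n+\e$. Then $|U_{n_0}-y|\lesssim\e$ for some $n_0$. Since $|Y_1|$ is comparable to $|w_1|^{-1/2}$, the holomorphic function
\[
\Theta=w_1^{1/2}Y_{N+1}^1=w_1^{1/2}w_{N+1}^{1/2}\Delta_N
\]
satisfies $|\Theta|\le C$, and it has no zero in $\Im c>\sigma_N$. At the point $c'=y+i(\sigma_N+\Gamma\e)$, the term $n=n_0$ in \eqref{flux} gives $|Y_{N+1}^1|\,|Y_{N+1}|\gtrsim|Y_{n_0}|^2$. Hence $|\Theta(c')|\gtrsim1$. Apply Harnack's inequality to $\log(C/|\Theta|)$ in the disc of center $c'$ and radius $\Gamma\e$. It bounds $|\Theta(c)|$, and thus $|\Delta_N(c)|$, from below by a positive constant independent of $N$.

Otherwise, all the numbers $U_n-y$ have the same sign and modulus at least $\e$. Summing \eqref{rec} gives
\[
\Im\big(\psi_N\overline{\Delta_N}\big)=2\e\Im c\sum_n\frac{q_n(U_n-y)|\psi_n|^2}{|w_n|^4}.
\]
The term $n=1$ has modulus $\gtrsim\e^3$, and $|\psi_N|\lesssim N^{1/2}$. Hence $|\Delta_N(c)|\gtrsim N^{-4}$, and the claim follows.

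\emph{Conclusion.} Write $e^{-i\tau\A_N}$ as a Cauchy integral over the rectangle with vertices $\pm(\|\A_N\|+1)\pm i(\sigma_N+\alpha\e)$. On the vertical sides the resolvent has norm at most $1$. On the horizontal sides it is $O(N^{q_2+5})$, by \eqref{resolvent} and because $\A_N$ is real. This gives \eqref{group} with $q_0=q_2+6$.
\end{proof}

\end{document}
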